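\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Ekeland's inverse function theorem]{A short proof of Ekeland's inverse
function theorem in Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of Ekeland's inverse function theorem for continuous
G\^ateaux-differentiable maps between graded Fr\'echet spaces, with the original
radius and constants. It uses the triangle inequality and the convergence of
Cauchy sequences. No variational principle, auxiliary Banach space, metric or
convergence theorem for series is needed, and no compactness is assumed.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{graded} Fr\'echet space $X$ comes with norms
$\|\cdot\|_0\le\|\cdot\|_1\le\cdots$ which define its topology. Completeness
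means that a sequence which is Cauchy for each of these norms converges, in all
of them, to a point of $X$. We write $X_k$ for the completion in the $k$-th norm
and, as in \cite{E}, regard $X_{k+1}$ as a subspace of $X_k$. The model case is
$C^\infty(\bar\Omega)$, with the $C^k$ or the Sobolev norms.

Ekeland \cite{E} proved the following theorem of Nash--Moser type. It assumes
that $Y$ is \emph{standard}, an approximation property which will play no role
here.

\begin{theorem}[Ekeland]\label{ekeland}
Let $X$ and $Y$ be graded Fr\'echet spaces, $Y$ being standard. Fix integers
$k_0,d_1,d_2\ge0$, a radius $R\in(0,\infty]$, and non-decreasing sequences
$m_k,m'_k>0$. Put
\[
B:=\{x\in X:\ \|x\|_{k_0}<R\},
\]
and suppose that $F:X\to Y$ has the following properties for $x\in B$:
\begin{enumerate}
\item $F(0)=0$;
\item $F$ is continuous and G\^ateaux-differentiable at $x$;
\item $\|DF(x)u\|_k\le c_1(u)\bigl(m_k\|u\|_{k+d_1}+\|F(x)\|_k\bigr)$ for all
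$u\in X$ and all $k$, with some constant $c_1(u)$;
\item $DF(x)$ has a linear right inverse $L(x):Y\to X$;
\item $\|L(x)v\|_k\le m'_k\|v\|_{k+d_2}$ for all $v\in Y$ and all $k$.
\end{enumerate}
If $y\in Y$ satisfies $\|y\|_{k_0+d_2}<R/m'_{k_0}$, and $\mu>m'_{k_0}$, then
$F(x)=y$ has a solution $x\in B$ with $\|x\|_{k_0}\le\mu\|y\|_{k_0+d_2}$.
\end{theorem}

In \cite{E} the result is first proved in a weighted form (Theorem 3 there), and
then restated as above, with complements on the inverse map (Theorem 4 there).
We cover these as well. One of the complements needs a correction, which is
explained after Corollary~\ref{lip}.

Ekeland applies his variational principle to a series
$\sum\beta_k\|F(x)-y\|_k$. Differentiating that series takes subdifferentials of
norms, a Gronwall estimate and two passages to the limit by dominated
convergence, and this is why he needs Condition~3 and the standardness of $Y$.
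Huynh and Th\'era \cite{HT} extended the variational method to multifunctions.

The closest work to ours is that of Ivanov and Zlateva. In \cite{IZ2} they give
a short proof for compactly graded spaces. It rests on the compactness of closed
bounded sets, so it does not reach Theorem~\ref{ekeland}; see also \cite{CFR}
for the Montel case. The simplest argument we know for general spaces is in
\cite[Section 3]{IZ3}, which builds on \cite{IZ1}. It dispenses with Condition~3
and with standardness, and runs as follows. One constructs a Banach space whose
unit ball is a box $\{u:\|u\|_k\le s_k\ \forall k\}$. In this space, the ``long
orbit or empty value'' principle provides an orbit, which is stopped at a
suitable index to give an approximate solution. The outcome is translated into
a translation-invariant metric. Finally a density theorem, itself proved by the
variational principle, yields exact solutions. The conclusion concerns metric
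balls, and a further rescaling of the norms is needed to recover the radius
$R/m'_{k_0}$.

We keep their plan, which is to solve approximately inside a box and then to
remove the error. The weakened hypotheses and the renorming of $Y$ used below
are also theirs, and our Lemma~\ref{approx} is a case of
\cite[Theorem 3.3]{IZ3}. Our contribution is a proof in which none of the four
tools just listed appears.

Two choices make this possible. To move $F$ from $F(a)$ to $F(a)+v$, one would
like to follow the equation $\dot x=L(x)v$ for $0\le t\le1$, although $L$ need
not be continuous. The first choice is to \emph{keep the time $t$ as part of the
unknown}. The approximate moves then form a closed transitive relation between
pairs $(t,x)$, and a single sequence of nearly longest moves converges, norm by
norm, to a pair with $t$ exactly $1$. Ordering such pairs and selecting such a
sequence is the device of Brezis and Browder \cite{BB}; we carry it out in full.
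The second choice is to repeat this step on the residual, as in the open mapping
theorem or in Graves \cite{G}, \emph{asking the $n$-th residual to be small in
the $n$-th norm only}. In each fixed norm the corrections are then eventually
dominated by a geometric series, and the radius is not affected.

Section 2 states the theorem in the form we prove, and deduces the results of
\cite{E} from it. The proof occupies Section 3, which quotes no other result.
All we use about the G\^ateaux derivative is that
$h^{-1}(F(x+hu)-F(x))\to DF(x)u$ in every norm of $Y$ as $h\downarrow0$.

\section{The Inverse Function Theorem}

From now on $X$ and $Y$ are arbitrary graded Fr\'echet spaces, and $k_0$, $d_2$,
$R$, $m'_k$, $B$ are as in Theorem~\ref{ekeland}.

\begin{theorem}\label{main}
Let $F:B\to Y$ be continuous. Assume that for every $x\in B$ and $v\in Y$ there
is some $u\in X$ with
\begin{equation}\label{H}
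\lim_{h\downarrow0}\frac{F(x+hu)-F(x)}{h}=v
\quad\text{and}\quad
\|u\|_k\le m'_k\|v\|_{k+d_2}\quad\forall k\ge k_0 .
\end{equation}
Let $a\in B$ and $y\in Y$ satisfy
\begin{equation}\label{room}
\|a\|_{k_0}+m'_{k_0}\|y-F(a)\|_{k_0+d_2}<R .
\end{equation}
Then for every $\mu>m'_{k_0}$ there is a point $x\in B$ such that
\[
F(x)=y\quad\text{and}\quad\|x-a\|_{k_0}\le\mu\|y-F(a)\|_{k_0+d_2}.
\]
\end{theorem}

Conditions 2, 4 and 5 give \eqref{H}, with $u=L(x)v$. In the three corollaries
below, $F$ is any map satisfying the assumptions of Theorem~\ref{main}.

\begin{corollary}[Local surjection]\label{surj}
If $F(0)=0$, the conclusion of Theorem~\ref{ekeland} holds. Moreover
$y\in F(B)$ whenever $y\in Y$ satisfies, for some sequence $\beta_k\ge0$,
\begin{equation}\label{weights}
\sum_{k=0}^\infty\beta_k\|y\|_k<\frac{\beta_{k_0+d_2}}{m'_{k_0}}\,R .
\end{equation}
\end{corollary}

\begin{proof}
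The first assertion is the case $a=0$. For the second, keep only the term
$k=k_0+d_2$ on the left of \eqref{weights}. This gives
$\|y\|_{k_0+d_2}<R/m'_{k_0}$.
\end{proof}

The second assertion is \cite[Theorem 3]{E}, without the conditions imposed
there on $\beta_k$. Next, set $F^{-1}(y):=\{x\in B:F(x)=y\}$.

\begin{corollary}[Lipschitz inverse]\label{lip}
Let $y_1,y_2\in Y$ and $x_1\in F^{-1}(y_1)$. If
\begin{equation}\label{room2}
\|x_1\|_{k_0}+m'_{k_0}\|y_2-y_1\|_{k_0+d_2}<R,
\end{equation}
then
\[
\inf\bigl\{\|x_2-x_1\|_{k_0}:\ x_2\in F^{-1}(y_2)\bigr\}
\le m'_{k_0}\|y_2-y_1\|_{k_0+d_2}.
\]
\end{corollary}

\begin{proof}
Take $a=x_1$ and $y=y_2$ in Theorem~\ref{main}, and let $\mu\downarrow m'_{k_0}$.
\end{proof}

Condition \eqref{room2} is automatic when $R=\infty$. In
\cite[Corollary 2 and Theorem 4]{E} the estimate is stated without it, with any
constant $\mu>m'_{k_0}$, for all $y_1,y_2$ in the ball of radius $R/m'_{k_0}$.
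In that form it is false. Take $X=\mathbb R^2$ and $Y=\mathbb R$, with every
norm equal to the Euclidean one, $k_0=d_1=d_2=0$, $R=m_k=m'_k=1$, and
\[
F(p,q)=\frac{p}{\max\{1,\sqrt{p^2+q^2}\}} .
\]
On $B$ we have $F(p,q)=p$, so Conditions 1 to 5 hold. Let $x_1=(0,\frac45)$,
$y_1=0$, $y_2=\frac45$. The solutions of $F(x)=y_2$ in the whole plane form the
chord with ends $(\frac45,\pm\frac35)$, together with the two radial half-lines
going outwards from these ends. Their distance to $x_1$ is $\sqrt{17}/5$, which
exceeds $\mu|y_2-y_1|$ for $1<\mu<\sqrt{17}/4$.

For right-hand sides of finite regularity, let $B'$ be the open ball of radius
$R$ about $0$ in $X_{k_0}$, and let $G$ be the closure of
$\{(x,F(x)):x\in B\}$ in $B'\times Y_{k_0+d_2}$.

\begin{corollary}[Finite regularity]\label{finite}
Let $(a,b)\in G$ and $y\in Y_{k_0+d_2}$ satisfy
$\|a\|_{k_0}+m'_{k_0}\|y-b\|_{k_0+d_2}<R$. For every $\mu>m'_{k_0}$ there is
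some $x$ with
\[
(x,y)\in G\quad\text{and}\quad\|x-a\|_{k_0}\le\mu\|y-b\|_{k_0+d_2}.
\]
If $F$ has a continuous extension $\bar F:X_{k_0}\to Y_{k_0-d_1}$, then
$\bar F(x)=y$. In particular, if also $F(0)=0$, then $\bar F(B')$ contains every
$y\in Y_{k_0+d_2}$ with $\|y\|_{k_0+d_2}<R/m'_{k_0}$.
\end{corollary}

\begin{proof}
We omit the indices $k_0$ and $k_0+d_2$ on the norms. If $y=b$, take $x=a$.
Otherwise fix $\nu>m'_{k_0}$ with
\[
\nu\|y-b\|<\rho:=\min\{\mu\|y-b\|,\ R-\|a\|\}.
\]
Choose $x_0\in B$ and $y_0=F(x_0)$ close to $a$ and $b$, and then
$y_1,y_2,\ldots\in Y$ close to $y$ and converging to it fast enough, so that
\[
\sigma:=\|x_0-a\|+\nu\sum_{n\ge0}\|y_{n+1}-y_n\|<\rho .
\]
Theorem~\ref{main} gives successively points $x_{n+1}\in B$ with
$F(x_{n+1})=y_{n+1}$ and $\|x_{n+1}-x_n\|\le\nu\|y_{n+1}-y_n\|$. It applies at
each stage because $\|x_n\|+m'_{k_0}\|y_{n+1}-y_n\|\le\|a\|+\sigma<R$. The $x_n$
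converge in $X_{k_0}$ to a point $x$ with $\|x-a\|\le\sigma<\rho$, and so
$(x,y)\in G$.

Convergence in $Y_{k_0+d_2}$ implies convergence in $Y_{k_0-d_1}$, so $G$ lies
in the graph of $\bar F$. For the last assertion, take $(a,b)=(0,0)$.
\end{proof}

This contains \cite[Corollary 3]{E}. It also gives the corrected Lipschitz
estimate for $\bar F^{-1}$ at the points of $G$, which include all the solutions
constructed here. We claim nothing at other points of the graph of $\bar F$,
for which \cite{E} gives no argument either.

The implicit function theorem \cite[Theorem 5]{E} is another special case.

\begin{theorem}\label{implicit}
Let $F_0,F_1:B\to Y$ be continuous, with $F_0(0)=0$. Let $\varepsilon$ be such
that $F_0+\varepsilon F_1$ satisfies \eqref{H} and
$m'_{k_0}|\varepsilon|\,\|F_1(0)\|_{k_0+d_2}<R$. Then for every $\mu>m'_{k_0}$
there is some $x_\varepsilon\in B$ with
\[
F_0(x_\varepsilon)+\varepsilon F_1(x_\varepsilon)=0,\qquad
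\|x_\varepsilon\|_{k_0}\le\mu\,|\varepsilon|\,\|F_1(0)\|_{k_0+d_2}.
\]
Here the sequence $m'_k$ need not be monotone.
\end{theorem}

\begin{proof}
For $k\ge k_0$, replace $m'_k$ by $\max_{k_0\le j\le k}m'_j$. Then apply
Theorem~\ref{main} to $F_0+\varepsilon F_1$, with $a=0$ and $y=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first solve the equation up to an error which is small in one prescribed
norm, and then iterate. For $k\ge0$, $u\in X$ and $v\in Y$, write
\[
|u|_k:=\|u\|_{k_0+k},\qquad |v|_k:=m'_{k_0+k}\|v\|_{k_0+k+d_2}.
\]
These are again increasing sequences of norms defining the topologies of $X$
and $Y$. Now $B=\{x:|x|_0<R\}$, and the estimate in \eqref{H} reads
$|u|_k\le|v|_k$ for all $k$.

\subsection{Step 1}

\begin{lemma}\label{approx}
Let $a\in X$ and $v\in Y$ satisfy $|a|_0+|v|_0<R$. For every integer $n\ge0$ and
every $\delta>0$ there is a point $b\in B$ with
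\[
|b-a|_k\le|v|_k\quad\forall k,\qquad |F(b)-F(a)-v|_n\le\delta .
\]
\end{lemma}

\begin{proof}
On $[0,1]\times B$, write $(s,x)\preceq(t,z)$ if $s\le t$ and
\begin{equation}\label{order}
|z-x|_k\le(t-s)|v|_k\quad\forall k,\qquad
|F(z)-F(x)-(t-s)v|_n\le(t-s)\delta .
\end{equation}
This relation is reflexive, and it is transitive by the triangle inequality. We
have to find $b$ with $(0,a)\preceq(1,b)$.

Start from $(t_0,x_0)=(0,a)$. Given $(t_j,x_j)$, let $T_j$ be the supremum of
$t$ over all pairs $(t,z)\succeq(t_j,x_j)$, and choose among these pairs one,
$(t_{j+1},x_{j+1})$, with $t_{j+1}\ge T_j-2^{-j}$.

The $t_j$ increase to some $\tau\le1$. For $i\ge j$ we have
$(t_j,x_j)\preceq(t_i,x_i)$, hence $|x_i-x_j|_k\le(t_i-t_j)|v|_k$ for all $k$.
So the $x_j$ converge in $X$ to a point $b$, and $|b|_0\le|a|_0+|v|_0<R$. Since
$F$ is continuous at $b$, letting $i\to\infty$ gives
$(t_j,x_j)\preceq(\tau,b)$ for every $j$.

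Suppose $\tau<1$, and let $u$ be given by \eqref{H} for $b$ and $v$. For small
$h>0$, the pair $(\tau+h,b+hu)$ lies in $[0,1]\times B$, and \eqref{H} shows
that $(\tau,b)\preceq(\tau+h,b+hu)$. Fix such an $h$. By transitivity,
\[
\tau+h\le T_j\le t_{j+1}+2^{-j}\le\tau+2^{-j}\qquad\text{for every }j,
\]
which is impossible. Hence $\tau=1$.
\end{proof}

\subsection{Step 2}

If $y=F(a)$, take $x=a$. Otherwise put $r:=|y-F(a)|_0>0$. By \eqref{room}, we
can choose $\eta>0$ with
\[
|a|_0+r+\eta<R\quad\text{and}\quad r+\eta\le\mu r/m'_{k_0}.
\]
We construct points $a_0=a,a_1,a_2,\ldots$ of $B$ whose residuals
$v_n:=y-F(a_n)$ satisfy
\begin{equation}\label{iter}
|a_{n+1}-a_n|_k\le|v_n|_k\quad\forall k,\qquad
|v_{n+1}|_{n+1}\le2^{-n-1}\eta .
\end{equation}
Once $a_0,\dots,a_n$ are known, we have
\[
|a_n|_0+|v_n|_0\le|a|_0+\sum_{j=0}^n|v_j|_0\le|a|_0+r+\eta<R .
\]
So Lemma~\ref{approx} applies to $a_n$ and $v_n$, with index $n+1$ and
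$\delta=2^{-n-1}\eta$, and it provides $a_{n+1}$.

For fixed $k$ and all $n>k$, \eqref{iter} gives
\[
|a_{n+1}-a_n|_k\le|v_n|_k\le|v_n|_n\le2^{-n}\eta .
\]
Therefore $F(a_n)\to y$ in $Y$, and $a_n$ converges in $X$ to some $x$. We have
$|x-a|_0\le\sum_n|v_n|_0\le r+\eta$. By the choice of $\eta$, it follows that
$x\in B$ and $\|x-a\|_{k_0}\le\mu\|y-F(a)\|_{k_0+d_2}$. Finally $F(x)=y$,
because $F$ is continuous at $x$. \qed

\begin{thebibliography}{9}

\bibitem{BB} H. Brezis and F. E. Browder, \emph{A general principle on ordered
sets in nonlinear functional analysis}, Adv. Math. \textbf{21} (1976), 355--364.

\bibitem{CFR} R. Cibulka, M. Fabian and T. Roubal, \emph{An inverse mapping
theorem in Fr\'echet--Montel spaces}, Set-Valued Var. Anal. \textbf{28} (2020).

\bibitem{E} I. Ekeland, \emph{An inverse function theorem in Fr\'echet spaces},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 91--105.
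Statements are numbered as in arXiv:1011.1288.

\bibitem{G} L. M. Graves, \emph{Some mapping theorems}, Duke Math. J.
\textbf{17} (1950), 111--114.

\bibitem{HT} V. N. Huynh and M. Th\'era, \emph{Ekeland's inverse function
theorem in graded Fr\'echet spaces revisited for multifunctions},
arXiv:1610.08736.

\bibitem{IZ1} M. Ivanov and N. Zlateva, \emph{Surjectivity in Fr\'echet spaces},
arXiv:1805.07055.

\bibitem{IZ2} M. Ivanov and N. Zlateva, \emph{A simple case within
Nash--Moser--Ekeland theory}, arXiv:1809.00630.

\bibitem{IZ3} M. Ivanov and N. Zlateva, \emph{Inverse function theorem in
Fr\'echet spaces}, arXiv:2005.12605.

\end{thebibliography}
\end{document}
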